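# A Short Proof of the Control Complexity of Bucklin and Fallback Voting

Claude

*Autonomous unpublished manuscript*

## Abstract

In electoral control, a chair adds, deletes, or partitions candidates or voters in order to make a given candidate win or to stop that candidate from winning. Erdélyi, Fellows, Rothe, and Schend proved that 20 of the 22 standard control problems are NP-hard for fallback voting and that the other two are in P. They obtained 19 of the hardness results for Bucklin voting too, and they showed seven of the problems to be W[2]-hard. Their proof uses nine constructions, three source problems, and a multistage algorithm.

We derive all of these results from three small constructions, each starting from HITTING SET, and from three linear inequalities that describe when a candidate is not the unique winner. The same constructions settle the case that those authors left open: Bucklin voting resists destructive control by partition of voters when ties promote.

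## 1 Introduction

Bartholdi, Tovey, and Trick [BTT92] asked how hard it is for the chair of an election to secure a candidate's victory by changing who takes part in it. Hemaspaandra, Hemaspaandra, and Rothe [HHR07] added the destructive version of this question. A voting system is called resistant to a type of control if such control can affect the outcome but the chair's decision problem is NP-hard.

Erdélyi, Fellows, Rothe, and Schend [EFRS12, EFRS15] showed that the fallback system of Brams and Sanver [BS09] resists all 22 standard types except destructive control by adding voters and by deleting voters. We give a short, self-contained proof of this theorem, including its parameterized and Bucklin versions.

The saving comes from analyzing elections rather than individual control problems. We build three elections and determine how each behaves under all relevant restrictions of its candidates or voters. The hardness results can then be read off.

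- In the first election, a block of $k+1$ consecutively ranked candidates cannot be removed by $k$ deletions. This handles both types of control by deleting candidates.
- In the second, a candidate $c$ wins every subelection in which it takes part, except those that encode a small hitting set. This handles the other twelve types of candidate control.
- In the third, each relevant level is reserved for a single candidate, so every nonempty list of votes has exactly one winner. The two tie-handling rules therefore agree, and one set of ballots handles all six hard types of voter control.

**Related Work:** The closest work is [EFRS12], which merges and extends [ER10, EF10, EPR11]. We know of no simpler proof of its classification. We use none of its results, but we do reuse several of its ideas, numbered here as in [EFRS12].

- Construction 3.2 takes the padding and the use of $k+1$ rivals from their Theorems 3.5 and 3.6. Ranking the rivals as one block in a fixed order lets one election serve both goals.
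- Construction 3.5 uses the hitting-set gadget of [HHR07, Construction 4.28], moved to the second level by a blocking candidate as in their Construction 3.10. Our change is to start exactly half of the votes with the same two candidates, which removes the case analysis.
- Construction 3.8 takes the complemented incidence vectors and the $k-1$ filler votes from their Theorems 3.14 and 3.18. The candidate $y$, the single exceptional vote, and the plan of forcing $c$ into the final round come from their Construction 3.24 and Lemma 3.25. We add the reservation of levels and a default winner.
- Our algorithm, like theirs, tries each rival and each level. Grouping interchangeable votes is a standard device.

A different way to avoid repeated proofs is to show that control problems coincide as sets. Chavrimootoo et al. [CCF+26] study this for several systems, including Bucklin and fallback voting. We need no such results.

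**Organization:** Section 2 fixes the definitions. Section 3 states the classification and proves it, first for candidate control and then for voter control. Section 4 lists some remaining questions.

## 2 Preliminaries

### 2.1 Elections and Voting Systems

An *election* $(C,V)$ has a finite candidate set $C$ and a finite list $V$ of votes. In *fallback voting*, a vote is a strict ranking of some subset of $C$, the candidates that the voter approves of. Let $score^\ell(a)$ be the number of votes that have $a$ among their first $\ell$ entries. Thus $score^0(a)=0$, and for $\ell\ge\|C\|$ it is the number of approvals of $a$.

Candidate $a$ *has a majority on level* $\ell$ if $score^\ell(a)>\|V\|/2$. The *deciding level* is the first level on which some candidate has a majority, or $\|C\|+1$ if there is none. The *winners* are the candidates with the highest score on the deciding level. In particular, all candidates tie if $V$ is empty.

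*Bucklin voting* is the case in which every vote ranks all of $C$. For $A\subseteq C$, the election $(A,V)$ is obtained by erasing the candidates outside $A$ from each vote.

When we write down a vote, a set stands for its members in a fixed order, and "$\cdots$" stands for all remaining candidates in any order. Each $*$ stands for a new *dummy* candidate, with different dummies even in different copies of a vote. We write $*^j$ for $j$ stars. In all other votes, a dummy is among the remaining candidates.

### 2.2 Types of Electoral Control

Each control problem specifies a distinguished candidate. In *constructive* control (prefix CC), the chair's goal is that this candidate be the unique winner. In *destructive* control (prefix DC), the goal is the opposite. The question is whether some permitted action achieves the goal. There are eleven kinds of action:

| Suffix | Action |
|---|---|
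| AC | Add at most $k$ candidates from a given pool. |
| AUC | Add any number of candidates from a given pool. |
| DC | Delete at most $k$ candidates other than the distinguished one. |
| PC-TE, PC-TP | Split $C$ into $C_1,C_2$. The finalists are the survivors of $(C_1,V)$ and all of $C_2$. |
| RPC-TE, RPC-TP | Split $C$ into $C_1,C_2$. The finalists are the survivors of $(C_1,V)$ and of $(C_2,V)$. |
| AV | Add at most $k$ votes from a given pool. |
| DV | Delete at most $k$ votes. |
| PV-TE, PV-TP | Split $V$ into $V_1,V_2$. The finalists are the survivors of $(C,V_1)$ and of $(C,V_2)$. |

Under TP ("ties promote"), all winners of a subelection survive. Under TE ("ties eliminate"), only a unique winner does. The final round is $(F,V)$, where $F$ is the set of finalists.

### 2.3 Susceptibility, Resistance, and Vulnerability

A system is *susceptible* to a control type if, in some instance, the chair's goal fails without control but can be achieved with it. A susceptible system is *resistant* if the control problem is NP-hard, *vulnerable* if it is in P, and *parameterized-resistant* if its parameterized version is W[2]-hard (see [DF99]).

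For adding and deleting, the parameter is the bound $k$. For partitions, the parameterized version has an additional input, its parameter, which bounds the size of the smaller part. We do not parameterize CCAUC and DCAUC.

### 2.4 The Problem to Be Reduced From

| | HITTING SET |
|---|---|
| **Given:** | A set $B$ of $m$ elements, subsets $S_1,\dots,S_n\subseteq B$, and an integer $k$. |
| **Parameter:** | $k$. |
| **Question:** | Is there a *solution*, that is, a set $H\subseteq B$ of at most $k$ elements that meets every $S_i$? |

This problem is NP-hard [GJ79]. It is also W[2]-hard, because the W[2]-complete problem DOMINATING SET [DF99] is the case in which the $S_i$ are the closed neighborhoods of a graph.

We assume that $n\ge1$, that no $S_i$ is empty, and that $1\le k<m$, since all other instances are trivial. Then neither $\emptyset$ nor $B$ is a solution, and any solution can be enlarged to one of size exactly $k$.

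## 3 Control Complexity in Bucklin and Fallback Voting

### 3.1 Overview

**Theorem 3.1** *The following hold for both Bucklin and fallback voting.*

1. *The system is resistant to all 20 control types other than DCAV and DCDV.*
2. *It is parameterized-resistant to the 18 of these types that have a parameter.*
3. *It is vulnerable to DCAV and DCDV. On inputs with $N\ge1$ votes in total, a successful action can be found, if there is one, in $O(\|C\|^2N)$ steps.*

Erdélyi et al. [EFRS12] prove part 1 except for DCPV-TP in Bucklin voting. They prove part 2 for CCAC, DCAC, CCDC, DCDC, CCAV, CCDV, and DCPV-TE. They also prove both vulnerabilities, and the running time in part 3 is within the bound of their Theorem 3.16. Table 1 shows where each case is treated below.

| Control types | Number | Tool | Theorem |
|---|---|---|---|
| CCDC, DCDC | 2 | Construction 3.2 | 3.4 |
| all other candidate control | 12 | Construction 3.5 | 3.7 |
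| CCAV, CCDV | 2 | Construction 3.8 | 3.11 |
| DCAV, DCDV | 2 | Lemma 3.12 | 3.13 |
| partition of voters | 4 | Construction 3.8 | 3.14 |

Table 1: The parts of the proof of Theorem 3.1.

Complete rankings stay complete under every control action. It therefore suffices to prove hardness for Bucklin voting and to give the algorithm for fallback voting. All our reductions run in polynomial time and produce the parameter $k$, $k+3$, or $2k$, if any. Each thus gives NP-hardness and, where there is a parameter, W[2]-hardness.

### 3.2 Susceptibility

In every instance produced by our reductions, the chair's goal fails when no control is exerted. We note this in each proof. The image of any yes-instance of HITTING SET then witnesses susceptibility.

For DCAV and DCDV, take the three votes $c\,d$, $c\,d$, and $d\,c$ over $\{c,d\}$. The unique winner is $c$. Adding a vote $d\,c$ or deleting a vote $c\,d$ creates a tie.

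### 3.3 Candidate Control

#### 3.3.1 Control by Deleting Candidates

**Construction 3.2** *The set $C$ consists of $B$, a candidate $w$, a set $K=\{c_0,\dots,c_k\}$ always ranked in this order, and the dummies. The list $V$ has the following $2n+3$ votes.*

| # | For each … | number of votes | ranking |
|---|---|---|---|
| 1 | $i\in\{1,\dots,n\}$ | $1$ | $S_i\ \ *^{\,m-\lVert S_i\rVert}\ \ w\ \ K\ \cdots$ |
| 2 | | $2$ | $w\ \ *^{\,m-1}\ \ K\ \cdots$ |
| 3 | | $n+1$ | $*^{\,m}\ \ K\ \cdots$ |

**Lemma 3.3** *Let $D\subseteq C$ with $\|D\|\le k$, and let $c$ be the first member of $K-D$.*

1. *If $D$ is a solution, then $w$ is the unique winner of $(C-D,V)$.*
2. *If $D=\emptyset$ or no solution exists, then $c$ is the unique winner of $(C-D,V)$.*

**Proof.** A majority takes $n+2$ points. In each vote, the block $K$ ends at position $m+k+1$ or later. So a candidate ranked after the block is not among the first $m+1$, even once $D$ is deleted.

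On level $m+1$ of $(C-D,V)$, members of $B$ and dummies thus have at most $n$ points, and $w$ has at most $n+2$. Candidate $c$ has at least $n+3$, from groups 2 and 3. The other members of $K-D$ follow $c$ in every vote, so they reach a majority strictly later than $c$. Hence only $c$ and $w$ can win, and $c$ is the unique winner unless $w$ has a majority on level $m$.

If $D$ is a solution, $w$ moves up in every vote of group 1. On level $m$ it then has $n+2$ points, while $c$ has at most $n$. This proves part 1.

For part 2, suppose $w$ has a majority on level $m$. Then $D$ contains one of the first $m$ candidates of each vote in group 1, so $D\neq\emptyset$. Take $D\cap B$, and add one element of $S_i$ whenever $D$ contains a dummy of the $i$th vote of that group. The resulting set is a solution. ❑

**Theorem 3.4** *Bucklin voting is resistant and parameterized-resistant to CCDC and DCDC.*

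**Proof.** Use Construction 3.2 with bound $k$. Distinguish $w$ in the constructive case and $c_0$ in the destructive case, where $c_0$ then cannot be deleted. By Lemma 3.3, $c_0$ is the unique winner without control, and each goal is achievable if and only if a solution exists. ❑

#### 3.3.2 Control by Adding and by Partition of Candidates

**Construction 3.5** *Let $C=B\cup\{c,d,w\}$. The list $V$ has the following $2T$ votes, where $T$ is the total size of groups 1–4.*

| # | For each … | number of votes | ranking |
|---|---|---|---|
| 1 | $i\in\{1,\dots,n\}$ | $2m$ | $d\ \ S_i\ \ c\ \cdots$ |
| 2 | $b\in B$ | $2$ | $d\ \ b\ \ w\ \cdots$ |
| 3 | | $2(m-k)-1$ | $d\ \ c\ \cdots$ |
| 4 | | $1$ | $w\ \ c\ \cdots$ |
| 5 | | $T$ | $c\ \ w\ \cdots$ |

**Lemma 3.6** *Let $c\in A\subseteq C$. If $A=H\cup\{c,d,w\}$ for a solution $H$, then $w$ is the unique winner of $(A,V)$. Otherwise $c$ is the unique winner.*

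**Proof.** If $d\notin A$ or $w\notin A$, then $c$ is first in group 5 and also in group 3 or 4, so it has a majority on level 1.

Now let $A=H\cup\{c,d,w\}$ with $H\subseteq B$, and let $\mu$ be the number of indices $i$ with $H\cap S_i=\emptyset$. Nobody has a majority on level 1. On level 2, candidates other than $c$ and $w$ get nothing from group 5 and so have at most $T$ points, while

$$score^2(c)=T+2(m-k)+2m\mu,\qquad score^2(w)=T+1+2(m-\|H\|).$$

Both scores exceed $T$. The lead of $w$ over $c$ is $2(k-\|H\|)+1-2m\mu$, which is odd and hence not zero. Since $k<m$, it is positive exactly when $\mu=0$ and $\|H\|\le k$. ❑

**Theorem 3.7** *Bucklin voting is resistant to the constructive and destructive versions of AC, AUC, PC-TE, PC-TP, RPC-TE, and RPC-TP. It is parameterized-resistant to those that have a parameter.*

**Proof.** Use Construction 3.5, distinguishing $w$ in the constructive and $c$ in the destructive cases. For adding candidates, start from $\{c,d,w\}$ with pool $B$ and, for AC, bound $k$. For the parameterized partition problems, use the bound $k+3$. Without control $c$ is the unique winner, as neither $\emptyset$ nor $B$ is a solution. We show that a solution exists if and only if the chair can succeed.

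From left to right: Let $H$ be a solution. Adding $H$ makes $w$ the unique winner by Lemma 3.6, which achieves both goals. For partitions, take $C_1=H\cup\{c,d,w\}$ and $C_2=B-H$. Then $w$ is a finalist and $c$ is not. In the final round $w$ is first in the $T+1$ votes of groups 4 and 5, so it is the unique winner.

From right to left: If there is no solution, then by Lemma 3.6 candidate $c$ is the unique winner of every election $(A,V)$ in which it takes part. It is therefore the unique winner after any of these actions, and both goals fail. ❑

### 3.4 Voter Control

**Construction 3.8** *Apart from dummies, the candidates are the* main candidates

$$c,\ y,\ s_1,\ \dots,\ s_n,\ w,\ z.\tag{1}$$

*Each vote starts with a* head *of $n+6$ positions, of one of the following kinds, where $b\in B$.*

| vote | $1$ | $2$ | $3$ | $4$ | $4+i\ \ (1\le i\le n)$ | $n+5$ | $n+6$ |
|---|---|---|---|---|---|---|---|
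| $u$ | $*$ | $w$ | $c$ | $*$ | $s_i$ | $*$ | $z$ |
| $v_b$ | $*$ | $*$ | $*$ | $y$ | $s_i$ if $b\notin S_i$, else $*$ | $w$ | $z$ |
| $\bar v_b$ | $*$ | $*$ | $*$ | $*$ | $s_i$ if $b\in S_i$, else $*$ | $*$ | $z$ |
| $e$ | $*$ | $*$ | $*$ | $*$ | $*$ | $*$ | $z$ |
| $g$ | $*$ | $*$ | $c$ | $y$ | $*$ | $*$ | $z$ |

*The head is followed by $w$ if it is still missing, then by $c$ if it is still missing, and then by all remaining candidates. Let $V_0$ consist of $u$, of $k-1$ votes $e$, and of $v_b$ for each $b\in B$. Thus $\|V_0\|=m+k$.*

Each reduction below uses $V_0$ and possibly some votes $\bar v_b$ or $g$. For a sublist $U$ of these votes, let $t(a)$ be the number of heads in $U$ that contain $a$.

**Lemma 3.9** *If $U$ is nonempty, then $(C,U)$ has exactly one winner. For $\|U\|=1$ it is a dummy. For $\|U\|\ge2$ it is the first candidate $a$ in (1) with $t(a)>\|U\|/2$.*

**Proof.** A single vote elects its top candidate, which is a dummy. For $\|U\|\ge2$, a majority takes at least two points. So no dummy has a majority within the heads, and the point from $u$ does not give $w$ one before level $n+5$.

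The candidates in (1) can thus first reach a majority within the heads only on the distinct levels $3,4,\dots,n+6$, respectively. Candidate $a$ does so exactly if $t(a)>\|U\|/2$, and $z$ always does. ❑

**Lemma 3.10**

1. *For a solution $H$ of size $k$, let $U_H$ consist of $u$, the $k-1$ votes $e$, and the votes $v_b$ with $b\in H$. Then $w$ is the unique winner of $(C,U_H)$.*
2. *Let $U$ be a nonempty list consisting of a sublist of $V_0$ and any number of votes $g$. If $w$ wins $(C,U)$, then $H=\{b\mid v_b\in U\}$ is a solution.*

**Proof.** The list $U_H$ has $2k$ votes. In it, $t(c)=1$, $t(y)=k$, $t(s_i)\le1+(k-1)$, and $t(w)=k+1$. Lemma 3.9 gives part 1.

In part 2, Lemma 3.9 shows that $t(w)$ exceeds $\|U\|/2$, while $t(y)$ and the $t(s_i)$ do not. Hence

$$\|H\cap S_i\|=t(w)-t(s_i)>0\quad\text{for each } i.$$

Moreover, $U$ has no more heads with $y$ than without $y$. Only $u$ and the $k-1$ votes $e$ lack $y$, so $\|H\|\le t(y)\le k$. ❑

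#### 3.4.1 Control by Adding and by Deleting Voters

**Theorem 3.11** *Bucklin voting is resistant and parameterized-resistant to CCAV and CCDV.*

**Proof.** In both cases we distinguish $w$ and use the bound $k$.

For CCAV, start from $u$ and the $k-1$ votes $e$, and let the votes $v_b$ form the pool. By Lemma 3.10, $w$ does not win initially, and it can be made the unique winner if and only if a solution exists.

For CCDV, take $V_0$ together with $\bar v_b$ for each $b\in B$. Among these $2m+k$ votes,

$$t(c)=1,\qquad t(y)=m,\qquad t(s_i)=t(w)=m+1\quad\text{for each } i,$$

so $w$ does not win initially. We show that a solution exists if and only if the chair can succeed.

From left to right: Take a solution $H$ of size $k$ and delete the votes $\bar v_b$ with $b\in H$. This leaves $2m$ votes and lowers each $t(s_i)$ to at most $m$, without changing $t(c)$, $t(y)$, or $t(w)$. By Lemma 3.9, $w$ is the unique winner.

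From right to left: If $w$ wins after at most $k$ deletions, then $t(w)>t(s_i)$ for each $i$ by Lemma 3.9. So some deleted head contains $s_i$ but not $w$. It must belong to a vote $\bar v_b$ with $b\in S_i$. The elements $b$ for which $\bar v_b$ was deleted thus form a solution. ❑

The destructive cases are easy because the chair needs only one rival to catch up on one level. Consider any fallback election $(C,U)$, candidates $c\ne d$, and a level $\ell\in\{1,\dots,\|C\|+1\}$. Put

$$\alpha=\|U\|-2\,score^{\ell-1}(c),\qquad \beta=score^\ell(d)-score^\ell(c),\qquad \gamma=2\,score^\ell(d)-\|U\|.$$

**Lemma 3.12** *Candidate $c$ is not the unique winner of $(C,U)$ if and only if some $d$ and $\ell$ satisfy*

$$\alpha\ge0,\qquad\beta\ge0,\qquad\text{and, unless }\ell=\|C\|+1,\quad\gamma>0.\tag{2}$$

**Proof.** From left to right: Take a winner $d\ne c$ and let $\ell$ be the deciding level.

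From right to left: By the third condition, the deciding level is at most $\ell$. If it is smaller, then someone has a majority on it, but $c$ does not because $\alpha\ge0$. If it equals $\ell$, then $d$ ties or beats $c$ because $\beta\ge0$. ❑

**Theorem 3.13** *Fallback voting is vulnerable to DCAV and DCDV. A successful action can be found, if there is one, in $O(\|C\|^2N)$ steps.*

**Proof.** Let $c$ be the distinguished candidate. For each of the $O(\|C\|^2)$ pairs $(d,\ell)$, we look for an action that establishes (2). A vote contributes one of six vectors to $(\alpha,\beta,\gamma)$:

| | $c$ after position $\ell$ or unranked | $c$ at position $\ell$ | $c$ before position $\ell$ |
|---|---|---|---|
| $d$ among the first $\ell$ | $(1,1,1)$ | $(1,0,1)$ | $(-1,0,1)$ |
| otherwise | $(1,0,-1)$ | $(1,-1,-1)$ | $(-1,-1,-1)$ |

All that matters is how many votes of each kind are added or deleted. Trying the at most $(N+1)^6$ possibilities already proves vulnerability.

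For the stated running time, call the addition or deletion of one vote a *move*. Its effect is the vote's vector when adding, and the negative of that vector when deleting. Each row of the table is a chain in the componentwise order. So we can sort the available moves into two lists, best first, one raising $\gamma$ and one lowering it. It suffices to use a prefix of each list.

No move in the second list raises $\beta$ or $\gamma$, and its moves that raise $\alpha$ come first. Once a prefix of the first list has been applied, we therefore need only try the next $\max(0,-\alpha)$ moves from the second, if there are that many. This leaves at most $N+1$ actions. With prefix sums, each is tested against (2) and the bound $k$ in a constant number of steps. ❑

#### 3.4.2 Control by Partition of Voters

**Theorem 3.14** *Bucklin voting is resistant and parameterized-resistant to CCPV-TE, CCPV-TP, DCPV-TE, and DCPV-TP.*

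**Proof.** Use Construction 3.8 and put $r=\|V_0\|=m+k$.

- In the constructive cases, $V$ consists of $V_0$ and $r-1$ votes $g$, and $w$ is distinguished.
- In the destructive cases, $V$ consists of $V_0$ and $r$ votes $g$, and $c$ is distinguished.

For the parameterized versions, use the bound $2k$.

Both goals fail without control. Indeed, $w$ does not win $(C,V)$, by Lemma 3.10 and since $B$ is not a solution. In the destructive cases, $c$ is in $r+1$ of the $2r$ heads and so is the unique winner by Lemma 3.9. We show that a solution exists if and only if the chair can succeed.

From left to right: Take a solution $H$ of size $k$ and let $V_1=U_H$, which has $2k$ votes and elects $w$. The other part has $m-k$ votes $v_b$ and at least $m+k-1>m-k$ votes $g$, so it elects $c$. The finalists are therefore $w$ and $c$. The $r$ votes in $V_0$ prefer $w$, and the votes $g$ prefer $c$. So $w$ is the unique winner in the constructive cases, and the two tie in the destructive cases.

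From right to left: Suppose there is no solution, and consider any partition of $V$. If one part is empty, the finalists are all of $C$ (under TP) or just the winner of $(C,V)$ (under TE). The outcome is then the same as without control.

So let both parts be nonempty. Each has exactly one winner by Lemma 3.9, and neither winner is $w$ by Lemma 3.10. Hence the constructive goal fails.

In the destructive cases, recall that $c$ is in $r+1$ of the $2r$ heads. If both parts have at least two votes, then $c$ is in more than half of the heads of one of them. If one part is a single vote, then $c$ is in at least $r$ of the $2r-1$ heads of the other. Either way, $c$ is a finalist by Lemma 3.9.

There is at most one other finalist, and it is not $w$. If it is a main candidate, then $c$ precedes it in $u$ and in all $r$ votes $g$. If it is a dummy, then $c$ precedes it in at least $2r-1\ge r+1$ votes. So $c$ has a majority on level 1 of the final round, and the destructive goal fails. ❑

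Theorems 3.4, 3.7, 3.11, 3.13, and 3.14 cover all 22 control types, which proves Theorem 3.1.

## 4 Conclusions and Open Questions

The classification of Erdélyi et al. follows from three constructions based on HITTING SET and from the inequalities (2). Because Construction 3.8 has no ties on any nonempty list of votes, it also covers DCPV-TP for Bucklin voting. Bucklin and fallback voting thus have the same 20 resistances and the same two vulnerabilities. All twelve partition problems are, in addition, W[2]-hard when parameterized by the size of the smaller part.

We have worked in the unique-winner model, as [EFRS12] does. Our two reductions for destructive partition of voters end in a tied final round, so they do not cover the variant in which the chair must keep $c$ out of the winner set altogether. It would be interesting to find an equally short reduction for that variant. We have also not addressed the question, raised in [EFRS12], of whether the W[2]-hard control problems belong to W[2].
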